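\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\newtheorem{defi}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\SN}{\mathcal{SN}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Rs}{\mathcal{R}_s}
\newcommand{\Pt}{\overline{P}_{tot}}

\begin{document}

\title{A Short Proof of Zero-Cost Secure Communication in\\Large Cooperative Wireless Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Mirmohseni and Papadimitratos states that a dense wireless network of $n_l$ legitimate nodes, running on a fixed total power, supports an unbounded secure rate against $n_e$ eavesdroppers whenever $n_e^2(\log n_e)^{\gamma}=o(n_l)$ for some $\gamma>0$. Their proof combines multi-stage block Markov coding with zero-forcing. We give a short proof that uses neither: (i) neighbors of the source amplify and forward its signal, and (ii) one neighbor of each eavesdropper transmits weak noise. This reduces the network to a scalar Gaussian wiretap channel. The proof works for every path loss exponent $\alpha\geq2$, and needs only $n_e(\log n_e)^2=o(n_l)$. With different noise powers, it handles \emph{colluding} eavesdroppers when $n_e^2(\log n_e)^3=o(n_l)$, which also contains their theorem on collusion.
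\end{abstract}

\section{Introduction}
Relays that transmit the same signal coherently deliver more power to a receiver than one node could with their combined budget. In a large network, the rate can therefore grow without bound while the total power stays fixed, so that the energy per bit vanishes. This is called \emph{zero-cost} communication. Confidentiality complicates the picture, because an eavesdropper enjoys the coherent gain too.

Mirmohseni and Papadimitratos \cite{MP} asked how many eavesdroppers are compatible with zero-cost \emph{secure} communication. They placed $n_l$ legitimate nodes and $n_e$ eavesdroppers at random in a unit square. Their main result \cite[Theorem~4]{MP} is that, with high probability (w.h.p.), the secure aggregate rate is unbounded at fixed total power if
\begin{equation}\label{eq:old}
n_e^2(\log n_e)^{\gamma}=o(n_l)\quad\text{for some }\gamma>0.
\end{equation}
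For eavesdroppers that pool their observations, their condition \cite[Theorem~6]{MP} is
\begin{equation}\label{eq:oldc}
n_e^{2+2/\alpha}(\log n_e)^{\gamma}=o(n_l)\quad\text{for some }\gamma>0,
\end{equation}
where $\alpha\geq2$ is the path loss exponent. Here we derive both results, in the same model and under weaker hypotheses, from one linear scheme with two time slots.

\subsection{Background and Related Work}
Keyless secrecy over noisy channels goes back to Wyner \cite{Wyn}, and the Gaussian case was settled by Leung-Yan-Cheong and Hellman \cite{LH}. Scaling laws for large networks begin with Gupta and Kumar \cite{GK}; Koyluoglu \emph{et al.} \cite{KKE} obtained secure versions for multi-hop schemes with a fixed power per node. Without secrecy, Xie and Kumar \cite{XK} achieved zero-cost communication by coherent multi-stage relaying. Gastpar and Vetterli \cite{GV} showed that simple Amplify-and-Forward (AF) relaying gives a rate logarithmic in the number of relays.

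The proof in \cite{MP} builds on multi-stage relaying. It establishes a secrecy coding theorem for an $(n_l-1)$-stage block Markov decode-and-forward code, lays a chain of relay clusters from the source to the destination, and applies Zero-Forcing (ZF) at all eavesdroppers. It must then argue that enough of the legitimate signal survives the projection onto the null space of a random channel matrix. A two-stage variant \cite[Theorem~2]{MP} also uses block Markov coding and ZF, under a hypothesis stronger than \eqref{eq:old}. Hadavi \emph{et al.} \cite{HKMA} later gave a two-stage scheme for eavesdroppers at unknown locations. It draws its advantage from independent fading phases, which the static model of \cite{MP} does not have. We know of no other proof of the results of \cite{MP}.

Our building blocks are known. The AF relaying is that of \cite{GV}. Taking the relays very close to the source, so that path loss protects the first hop, is an idea of \cite{MP}, also used in \cite{HKMA}. Protection by artificial noise, or cooperative jamming, is due to Negi and Goel \cite{NG} and Tekin and Yener \cite{TY}; it was applied to large networks in \cite{VGT}. The choice of jammers and their powers according to position is studied in \cite{VPB,San}.

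\subsection{Our Contributions}
We observe that in a dense network it is cheap to jam every eavesdropper separately. Each one has a legitimate neighbor at distance roughly $n_l^{-1/2}$, and very little power from that neighbor covers the signal. The loudest jammers are those near the source, and they are far from the destination. Hence the destination keeps the coherent gain of the relays, while no eavesdropper's signal-to-noise ratio (SNR) exceeds~$2$.

No relay decodes and no signal is nulled, so the only coding theorem we need is the scalar one of \cite{LH}. We obtain an unbounded secure rate if $n_e(\log n_e)^2=o(n_l)$ (Theorem~\ref{thm:main}) and, under collusion, if $n_e^2(\log n_e)^3=o(n_l)$ (Theorem~\ref{thm:mainc}). Under \eqref{eq:old} and \eqref{eq:oldc}, respectively, the rate is $\Omega(\log n_l)$.

Section~\ref{sec:model} recalls the model. Section~\ref{sec:par} proves the main theorem, Section~\ref{sec:col} treats collusion, and Section~\ref{sec:disc} compares the results with earlier ones.

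\section{Network Model and Preliminaries}\label{sec:model}
\textbf{Notation}: A node is identified with its position, and $|x-y|$ is Euclidean distance. We write $\|\cdot\|$ for the Euclidean or operator norm, $\dag$ for conjugate transpose, and $\mathbf A\succeq\mathbf B$ when $\mathbf A-\mathbf B$ is positive semidefinite. All Gaussian variables are complex, zero-mean and circularly symmetric, and $\log$ has base~$2$. We put $\beta=\alpha/2\geq1$ and use $\sum_k a_k^\beta\leq(\sum_k a_k)^\beta$, for $a_k\geq0$, without comment.

\textbf{Network and adversary model}: The model is that of \cite{MP}. Legitimate nodes and eavesdroppers form independent Poisson processes in the unit square. We condition on their numbers, $n_l$ and $n_e\geq2$, so all positions are independent and uniform. The positions are known to the legitimate nodes. If each legitimate node $x$ sends $X_x(t)$ in slot $t$, a node $y$ receives
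\[
\sum_{x\neq y}|x-y|^{-\beta}X_x(t)+Z_y(t).
\]
The noises $Z_y(t)$ are independent Gaussians, of variance $N^l>0$ at legitimate nodes and $N^e>0$ at the eavesdroppers $e_1,\ldots,e_{n_e}$. Over a block of $n_t$ slots, the inputs must obey
\begin{equation}\label{eq:power}
\frac1{n_t}\sum_{t=1}^{n_t}\sum_x|X_x(t)|^2\leq\Pt .
\end{equation}
In the non-colluding model, $\SN$, each eavesdropper is a separate \emph{adversary}. In the model with perfect colluding eavesdroppers, $\SN$-PCE, there is one adversary, which sees all $n_e$ outputs. Constants below depend only on $\alpha,\Pt,N^l,N^e$.

\begin{defi}\label{def:rate}
Let a source $s$ hold a message $W$, uniform on $2^{n_tR}$ values, for a destination $d$. Each legitimate node may transmit a randomized function of its past outputs and, in the case of $s$, of $W$. The rate $R$ is \emph{achievable} if there are codes satisfying \eqref{eq:power} for which, as $n_t\to\infty$, the error probability at $d$ tends to $0$ and $I(W;V)/n_t\to0$ for the entire observation $V$ of each adversary. The supremum of achievable rates is $R(s,d)$.
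\end{defi}

\begin{remark}\label{rem:pair}
The secure aggregate rate $\Rs$ of \cite{MP} is the supremum of the sum of simultaneously achievable secure rates over all source-destination pairs. Thus $\Rs\geq R(s,d)$ for each pair. As in the proofs of \cite{MP}, our pair $(s,d)$ is chosen independently of the positions. We therefore bound the rate of a typical pair, and not only that of a favorably placed one.
\end{remark}

Call an observation $\mathbf vX+\mathbf N$ of a scalar input $X$ \emph{masked} if $\mathbf N$ is Gaussian, independent of $X$, and has covariance $\mathbf K\succeq\mathbf v\mathbf v^\dag$. For a scalar observation and unit input power, this says that the SNR is at most~$1$.

\begin{lemma}\label{lem:wt}
Consider a memoryless channel whose codewords have average power at most $1$, and whose legitimate output is $X$ plus Gaussian noise of variance $1/S$. Suppose each adversary obtains, per channel use, two masked observations with independent noises. Then all rates below $\log(1+S)-\log3$ are achievable against all adversaries simultaneously.
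\end{lemma}
\begin{IEEEproof}
Given $X$, a masked observation has the law of $\mathbf v(X+Z)+\mathbf N'$, where $Z\sim\CN(0,1)$ and $\mathbf N'$ is an independent Gaussian of covariance $\mathbf K-\mathbf v\mathbf v^\dag$. So each adversary can be simulated from $(X+Z_1,X+Z_2)$, with $Z_1,Z_2$ independent copies of $Z$. This pair is a function of $X+\frac12(Z_1+Z_2)$ and the independent noise $Z_1-Z_2$. Hence every adversary can be simulated from the same scalar channel of SNR~$2$.

The complex Gaussian wiretap channel with SNRs $S>S'$ has secrecy capacity $\log(1+S)-\log(1+S')$ \cite{LH}. Take codes for $S'=2$. Error probability and leakage depend only on the respective marginal channels, so data processing finishes the proof.
\end{IEEEproof}

\section{Parallel Relaying with Local Jamming}\label{sec:par}
We proceed in three steps. Step~1 gives a secure rate for any fixed placement of the nodes that meets a geometric condition. Step~2 estimates the quantities in that condition for a random placement. Step~3 chooses the number of relays.

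\textbf{Step 1:} Call a placement \emph{$(m,\delta)$-covered} if, among the legitimate nodes other than $s$ and $d$, there are $m\geq1$ distinct \emph{relays} $r_1,\ldots,r_m$ within distance $\delta$ of $s$, and a \emph{jammer} $j_k$ within distance $\delta$ of each $e_k$. A node may have several roles, in which case it sends the sum of the corresponding signals. Define
\[
\Lambda=\sum_k\Big(\frac1{|e_k-s|^2}+\frac1{|e_k-d|^2}\Big),\qquad
\Lambda'=\sum_{k\neq k'}\frac1{|e_k-e_{k'}|^2};
\]
the second sum is needed only for collusion. All distances are at most $\sqrt2$, so $\Lambda\geq1$. Fix a constant $\varepsilon\in(0,\frac1{128}]$ with $(2\varepsilon)^\beta\leq\min\{N^e,\Pt/2\}$, and put $\kappa=2^{-\beta}\Pt/(2+N^l)$.

\begin{theorem}\label{thm:ach}
There is a constant $C$ such that, in $\SN$, every $(m,\delta)$-covered placement with
\begin{equation}\label{eq:cond}
m\delta^2\Lambda\leq\varepsilon|s-d|^2
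\end{equation}
has $R(s,d)\geq\frac12\log m-C$.
\end{theorem}
\begin{IEEEproof}
Until the last part of the proof we allow either adversary model, and use only the following consequence of \eqref{eq:cond}:
\begin{equation}\label{eq:small}
\delta^2\Lambda\leq2\varepsilon .
\end{equation}
It puts every eavesdropper at distance at least $2\delta$ from $s$ and $d$, whence
\begin{equation}\label{eq:tri}
|r_i-e_k|\geq\tfrac12|e_k-s|,\qquad |j_k-d|\geq\tfrac12|e_k-d| .
\end{equation}
Each symbol $X$ of a unit-power wiretap codeword is conveyed in a round of two slots.

\textit{First slot:} The source alone transmits, sending $\delta^\beta X$. Relay $r_i$ rescales its output to get $X+\zeta_i$, where the $\zeta_i$ are independent Gaussians of variance at most $N^l$. The squared coefficients of $X$ at the eavesdroppers add up to
\[
\sum_k\Big(\frac{\delta^2}{|e_k-s|^2}\Big)^{\beta}\leq(\delta^2\Lambda)^\beta\leq N^e .
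\]
So thermal noise masks every adversary's observation in this slot.

\textit{Second slot:} Relay $r_i$ sends $\sqrt{\kappa/m}\,|r_i-d|^\beta(X+\zeta_i)$. Jammer $j_k$ sends $|j_k-e_k|^\beta J_k$, where $J_k\sim\CN(0,q_k)$ is fresh private noise and $q_k$ is chosen below. The destination receives
\begin{equation}\label{eq:dest}
\sqrt{\kappa m}\,X+\sqrt{\kappa/m}\sum_i\zeta_i+\sum_k\Big(\frac{|j_k-e_k|}{|j_k-d|}\Big)^{\beta}J_k+Z_d .
\end{equation}
Let $Q$ be the variance of the jamming term in \eqref{eq:dest}. The eavesdroppers receive the vector
\begin{equation}\label{eq:eav}
\mathbf gX+\mathbf G\mathbf J+\mathbf N,\qquad
g_k=\sqrt{\frac\kappa m}\sum_i\Big(\frac{|r_i-d|}{|r_i-e_k|}\Big)^{\beta},\qquad
G_{kk'}=\Big(\frac{|j_{k'}-e_{k'}|}{|j_{k'}-e_k|}\Big)^{\beta}.
\end{equation}
Here $\mathbf N$ consists of forwarded relay noise and thermal noise. The vectors $\mathbf J$, $\mathbf N$ and the eavesdroppers' first-slot noise are independent. By \eqref{eq:tri},
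\begin{equation}\label{eq:bounds}
g_k^2\leq\kappa m\Big(\frac8{|e_k-s|^2}\Big)^{\beta},\qquad
Q\leq\sum_kq_k\Big(\frac{4\delta^2}{|e_k-d|^2}\Big)^{\beta}.
\end{equation}

\textit{Rate and power:} We claim that it suffices to choose the $q_k$ so that
\begin{equation}\label{eq:goal}
\text{every adversary's second-slot observation is masked, and }Q\leq\kappa .
\end{equation}
Indeed, the SNR in \eqref{eq:dest} is then at least $\kappa m/(\kappa N^l+\kappa+N^l)$. Lemma~\ref{lem:wt}, with a round as one channel use, gives $\frac12\log m-C$ secure bits per slot.

The mean energy per round is at most $\delta^{2\beta}\leq\Pt/2$ for the source and $2^\beta\kappa(1+N^l)$ for the relays. It is at most $2^\beta Q\leq2^\beta\kappa$ for the jammers, since every power gain to $d$ is at least $2^{-\beta}$. The total is at most $\frac32\Pt$, whereas \eqref{eq:power} allows $2\Pt$ per round. A routine truncation, given in the Appendix, makes \eqref{eq:power} hold for every realization.

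\textit{Jamming powers:} In $\SN$, take $q_k=g_k^2$. Since $G_{kk}=1$, the noise $J_k$ alone masks the observation of $e_k$. Next, $|s-d|^2\leq2|e_k-s|^2+2|e_k-d|^2$ gives
\[
\sum_k\frac1{|e_k-s|^2\,|e_k-d|^2}\leq\frac{2\Lambda}{|s-d|^2}.
\]
Therefore, by \eqref{eq:bounds} and \eqref{eq:cond},
\[
Q\leq\kappa m\sum_k\Big(\frac{32\,\delta^2}{|e_k-s|^2\,|e_k-d|^2}\Big)^{\beta}
\leq\kappa\Big(\frac{64\,m\delta^2\Lambda}{|s-d|^2}\Big)^{\beta}\leq\kappa ,
\]
which establishes \eqref{eq:goal}.
\end{IEEEproof}

\textbf{Step 2:} The next lemma contains all that we use about the random placement.

\begin{lemma}\label{lem:geo}
Let $m\geq2$ be an integer, let $n_l\geq6$, and suppose $\delta^2=4m(\log n_e)/n_l\leq\frac14$. With probability $1-O(\frac{\log m}m)$, uniformly in $n_l$ and $n_e$, the placement is $(m,\delta)$-covered and
\begin{equation}\label{eq:geo}
|s-d|^{-2}\leq m,\qquad\Lambda\leq mn_e\log n_e,\qquad\Lambda'\leq mn_e^2\log n_e .
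\end{equation}
\end{lemma}
\begin{IEEEproof}
Condition on $s$, $d$ and the eavesdroppers. A disc of radius $\delta\leq\frac12$ centered in the square has at least a quarter of its area in the square. The number of the other $n_l-2$ legitimate nodes in such a disc is thus binomial, with mean
\[
\mu\geq(n_l-2)\pi\delta^2/4\geq2m\log n_e\geq2m .
\]
By Chebyshev's inequality, the disc around $s$ has fewer than $m$ of them with probability at most $4/\mu\leq2/m$. By the union bound, the disc around some $e_k$ has none with probability at most $n_e^{1-2m}\leq2^{1-2m}$.

For independent uniform points $x,y$, the variable $\xi=|x-y|^{-2}$ satisfies $\Pr(\xi>t)\leq\pi/t$. This handles $|s-d|^{-2}$. It also gives $\mathbb E\min\{\xi,T\}\leq1+\pi\ln T$ for $T\geq1$. If a sum of $K$ such variables, however dependent, exceeds $T$, then the sum of their truncations at $T$ is at least $T$. By Markov's inequality, this has probability at most $K(1+\pi\ln T)/T$. The sums $\Lambda$ and $\Lambda'$ have $2n_e$ and fewer than $n_e^2$ terms. So each of the last two bounds in \eqref{eq:geo} fails with probability at most
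\[
\frac{2\,(1+\pi\ln(mn_e^3))}{m\log n_e}=O\Big(\frac{\log m}m\Big),
\]
as required.
\end{IEEEproof}

\textbf{Step 3:} Combining the two steps gives the main theorem.

\begin{theorem}\label{thm:main}
Consider $\SN$ with any fixed $\alpha\geq2$ and $\Pt>0$. If $\omega=n_l/(n_e(\log n_e)^2)\to\infty$, then w.h.p.
\[
\Rs\geq R(s,d)\geq\tfrac1{10}\log\omega-O(1)\to\infty .
\]
In particular, under \eqref{eq:old}, $\Rs=\Omega(\log n_l)$ w.h.p.
\end{theorem}
\begin{IEEEproof}
Take $m=\lfloor\omega^{1/5}\rfloor$ and $\delta$ as in Lemma~\ref{lem:geo}. The lemma applies for large $\omega$, because $n_l\geq\omega$ and $\delta^2\leq4m/\omega\to0$. So w.h.p. the placement is $(m,\delta)$-covered and
\[
\frac{m\delta^2\Lambda}{|s-d|^2}\leq\frac{4m^4}{\omega}\to0 .
\]
Theorem~\ref{thm:ach} now gives the rate. Under \eqref{eq:old}, eventually $n_e\leq\sqrt{n_l}$, and then $\omega\geq\sqrt{n_l}/(\log n_l)^2$.
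\end{IEEEproof}

\section{Colluding Eavesdroppers}\label{sec:col}
Colluding eavesdroppers could try to cancel the jamming by combining their outputs. They cannot do so when their mutual distances are large compared with $\delta$, because $\mathbf G$ is then close to the identity matrix $\mathbf I$. Only the jamming powers need to change.

\textbf{Step 1:} The counterpart of Theorem~\ref{thm:ach} is as follows.

\begin{theorem}\label{thm:achc}
In $\SN$-PCE, every $(m,\delta)$-covered placement with $m\delta^2\Lambda^2\leq\varepsilon$ and $\delta^2\Lambda'\leq\varepsilon$ has $R(s,d)\geq\frac12\log m-C$.
\end{theorem}
\begin{IEEEproof}
Since $\Lambda\geq1$, \eqref{eq:small} holds, and it remains to verify \eqref{eq:goal}. Take $q_k=4\|\mathbf g\|^2$ for all $k$. The bound on $\Lambda'$ keeps the eavesdroppers at least $2\delta$ apart, so $|j_{k'}-e_k|\geq\frac12|e_{k'}-e_k|$ for $k\neq k'$. Bounding the operator norm by the Frobenius norm,
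\[
\|\mathbf G-\mathbf I\|^2\leq\sum_{k\neq k'}G_{kk'}^2\leq(4\delta^2\Lambda')^\beta\leq\tfrac14 .
\]
All singular values of $\mathbf G$ are therefore at least $\frac12$. The covariance of $\mathbf G\mathbf J$ is $4\|\mathbf g\|^2\mathbf G\mathbf G^\dag\succeq\|\mathbf g\|^2\mathbf I\succeq\mathbf g\mathbf g^\dag$, so the whole vector \eqref{eq:eav} is masked. Finally, \eqref{eq:bounds} gives
\[
Q\leq4\kappa m(8\Lambda)^\beta(4\delta^2\Lambda)^\beta\leq4\kappa(32\,m\delta^2\Lambda^2)^\beta\leq\kappa ,
\]
because $\varepsilon\leq\frac1{128}$.
\end{IEEEproof}

\textbf{Steps 2 and 3:} Lemma~\ref{lem:geo} applies unchanged, and yields the scaling.

\begin{theorem}\label{thm:mainc}
Consider $\SN$-PCE with any fixed $\alpha\geq2$ and $\Pt>0$. If $\omega'=n_l/(n_e^2(\log n_e)^3)\to\infty$, then w.h.p.
\[
\Rs\geq R(s,d)\geq\tfrac1{10}\log\omega'-O(1)\to\infty .
\]
In particular, under \eqref{eq:oldc}, $\Rs=\Omega(\log n_l)$ w.h.p.
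\end{theorem}
\begin{IEEEproof}
Apply Lemma~\ref{lem:geo} as before, with $m=\lfloor(\omega')^{1/5}\rfloor$. W.h.p. the placement is $(m,\delta)$-covered, and both $m\delta^2\Lambda^2$ and $\delta^2\Lambda'$ are at most $4m^4/\omega'\to0$. Theorem~\ref{thm:achc} gives the rate. Under \eqref{eq:oldc}, eventually $n_e^2\leq n_l^{\alpha/(\alpha+1)}$, and then $\omega'\geq n_l^{1/(\alpha+1)}/(\log n_l)^3$.
\end{IEEEproof}

\section{Discussion and Conclusion}\label{sec:disc}
\textbf{Comparison to existing results}: Table~\ref{tbl} lists conditions under which the cost $\Pt/\Rs$ tends to zero. Theorem~\ref{thm:main} contains both non-colluding results of \cite{MP} (Theorems~2 and~4 there), and Theorem~\ref{thm:mainc} contains the colluding one (Theorem~6 there). Our failure probabilities are bounded in terms of $\omega$ or $\omega'$ alone. The hypotheses may therefore be imposed on the Poisson intensities instead of the node counts, as the ratio of a count to its diverging intensity tends to $1$ in probability. We have not optimized the logarithmic factors or the constant $\frac1{10}$, and we prove no converse.

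\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\caption{Sufficient conditions for zero-cost secure communication}
\label{tbl}\centering
\begin{tabular}{|l|c|c|}
\hline
& Non-colluding & Colluding\\
\hline
Serial decode-and-forward with ZF \cite{MP} & $n_e^2(\log n_e)^\gamma=o(n_l)$ & $n_e^{2+2/\alpha}(\log n_e)^\gamma=o(n_l)$\\
\hline
Two-slot AF with local jamming & $n_e(\log n_e)^2=o(n_l)$ & $n_e^2(\log n_e)^3=o(n_l)$\\
\hline
\end{tabular}
\end{table}

\textbf{Jamming vs. zero-forcing}: ZF calls for more than $n_e$ relays inside the eavesdropper-free region around the source. That region has area of order $1/n_e$, which explains the factor $n_e^2$ in \eqref{eq:old}. With local jamming, the relays supply only the coherent gain, and their number may grow arbitrarily slowly. The scheme also needs no full-duplex operation, feedback or shared randomness.

\textbf{Channel State Information (CSI)}: Like \cite{MP}, we rely on knowing the eavesdroppers' positions, and on the path loss law remaining valid at short range. The eavesdroppers' positions enter the scheme only through the choice of the jammers and their powers. The wiretap code and the relay gains do not depend on them.

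\appendix[Enforcing the Power Constraint]
Fix the placement and run $n$ rounds, so that $n_t=2n$. In round $t$, each active node sends one symbol $cx_t+U_t$. Here $c$ is a constant, the codeword satisfies $\sum_t|x_t|^2\leq n$, and the $U_t$ are i.i.d. Gaussians (possibly zero) independent of the codeword. Let $p=|c|^2+\mathbb E|U_1|^2$. We showed that these numbers add up, over the nodes, to at most $\frac32\Pt$. Give each node the energy budget $\frac43np$, and let it fall silent if its next symbol would exceed the budget. Then \eqref{eq:power} always holds.

Given any codeword, a node's energy in the original scheme has mean at most $np$ and variance $O(n)$. Let $B$ indicate that some node exceeds its budget in that scheme. Chebyshev's inequality gives $\Pr(B=1)\to0$. When $B=0$ the two schemes coincide, so the error probability changes by $o(1)$. If $V$ and $V'$ are an adversary's observations in the original and truncated schemes, then
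\[
I(W;V')\leq I(W;V)+H(B)+I(W;V'\mid V,B)\leq I(W;V)+1+\Pr(B=1)\,n_tR=o(n_t).
\]
Hence the same rates remain achievable.

\end{document}
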